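\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sep}{\mathcal{S}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\bdry}{bdry}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\capa}{cap}

\title[Mosco convergence and a separation condition]{Mosco convergence of Sobolev spaces and a separation condition for nonsmooth domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
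We give a metric condition on a converging sequence of open sets of $\R^N$ under which, for $1<p\le N$, the spaces $W^{1,p}$ converge in the sense of Mosco if and only if the volumes converge. The condition involves no charts and may fail on a compact set of zero capacity. The result contains both the theorem of Fornoni and Rondi on glued Lipschitz hypersurfaces and the planar theorem of Bucur--Varchon and Dal Maso--Ebobisse--Ponsiglione. It applies to uniformly Gromov hyperbolic domains, for instance to $K$-quasiconformal images of a ball.

When the condition is imposed on the limit set only, we characterise Mosco convergence along arbitrary sequences, for every $1<p<+\infty$.

Examples show that the range $p\le N$ is optimal and that in dimension $3$ trivial topology cannot replace the condition.
\end{abstract}

\maketitle

\section{Introduction}

This paper addresses two questions about open sets of $\R^N$, $N\ge2$, with very irregular boundaries. The first is when the convergence of the volumes already forces Mosco convergence of the Sobolev spaces. The second is what has to be added when it does not. The same metric condition is used for both.

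Let $D_n$ be uniformly bounded open sets converging to $D$ in the Hausdorff complementary topology. Mosco convergence of $W^{1,p}(D_n)$ to $W^{1,p}(D)$ is equivalent to the stability of Neumann problems of $p$-Laplace type, see \cite{DEP} and \cite[Theorem~2.13]{FR}. It requires $|D_n|\to|D|$. In the plane this necessary condition is also sufficient, provided $1<p\le2$ and the complements of the $D_n$ have a bounded number of components. After work of Chambolle and Doveri \cite{CD}, this was proved by Bucur and Varchon \cite{BV} for $p=2$, and by Dal Maso, Ebobisse and Ponsiglione \cite{DEP} for $1<p\le2$. These proofs rest on conformal maps or on conjugate functions.

In higher dimension there have been two main lines of work. One uses uniformly bounded extension operators \cite{Ch,DL,LM,HRT}, and therefore excludes cracks. The other allows cracks, but needs bi-Lipschitz charts and $p\le2$. It was started by Giacomini \cite{G} and continued by Menegatti and Rondi \cite{MR}. Its most general result, and our starting point, is \cite[Theorem~3.12]{FR} by Fornoni and Rondi. There $\partial D_n$ consists of Lipschitz hypersurfaces which may approach each other only near an $(N-2)$-dimensional singular set. Neither line gives back the planar theorem when $N=2$.

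We work with a \emph{separation condition}, Definition~\ref{def:sep}. It asks that two nearby points be joined by a continuum $\Gamma$ such that every path between them passes within a multiple of $\dist(z,\partial D)$ of each $z\in\Gamma$, and such that $\Gamma$ is small if one of these paths is. This is a weak local form of the ball separation and Gehring--Hayman properties of quasiconformal geometry \cite{BK,BHK,BB}.

Our first main result is Theorem~\ref{thm:volume}. If $1<p\le N$ and the $D_n$ satisfy the condition uniformly outside a compact set of zero $p$-capacity, then Mosco convergence holds if and only if $|D_n|\to|D|$. The theorem of Fornoni and Rondi and the planar theorem are both special cases. The boundaries need not be rectifiable, or even have measure zero. In particular the planar theorem extends to every dimension, with $K$-quasiconformal balls in place of simply connected domains and $p\le N$ in place of $p\le2$.

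Our second main result, Theorem~\ref{thm:criterion}, covers all $1<p<+\infty$ and assumes no regularity of the $D_n$. If the limit $D$ satisfies the separation condition, then Mosco convergence holds if and only if the volumes converge and the capacity, within $D_n$, between different local components of $D$ tends to zero. As an application, the gluing condition of \cite{FR} can be replaced by a condition on the limit hypersurfaces alone, see Theorem~\ref{thm:nogluing}.

Four examples mark the limits of these results. The range $p\le N$ in the first theorem is optimal. For $p<N$, the multiple of $\dist(z,\partial D)$ cannot be replaced by any function of larger order. In $\R^3$, for every $p>1$, Mosco convergence can fail for topological balls with converging volumes that are bounded by six uniformly Lipschitz faces. So the gluing condition cannot simply be dropped, and the topological hypothesis of the planar theorem is no longer enough. Finally, for $N=3$ and $p>2$ our capacity criterion is not sufficient on the whole class of \cite{FR}. For such $p$ we prove it when the limit satisfies the separation condition also at its singular points.

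Several ideas are borrowed. Koskela, Rajala and Zhang \cite{KRZ} used ball separation to prove that $W^{1,\infty}$ is dense in $W^{1,p}$ on a fixed Gromov hyperbolic domain, and showed that trivial topology does not suffice for this. Our proof does not follow their decomposition of the domain. We estimate a function along limits of paths of $D_n$ by chains of Whitney cubes of $D$, in the spirit of Jones and Smirnov \cite{JS}. We then extend it to $D_n$ by an infimum of path integrals, a device from analysis on metric spaces for which we refer to \cite{EB}.

Section~\ref{sec:setting} fixes the notation and gives the necessary conditions. The main theorems are proved in Section~\ref{sec:mosco}, and the examples are in Section~\ref{sec:examples}. The Appendix compares our classes with those of \cite{FR}.

\section{Setting and preliminary facts}\label{sec:setting}

Throughout, $N\ge2$, $1<p<+\infty$, and $\Omega\subset\R^N$ is a bounded open set. We write $B_r(x)$ for open balls, $B_r=B_r(0)$, $B_r(E)=\bigcup_{x\in E}B_r(x)$ and $\pi=\{x_N=0\}$. For an open set $D\ne\R^N$ we put
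\[ d_D(x)=\dist(x,\R^N\setminus D). \]
A \emph{modulus of continuity} is a non-decreasing $\omega:[0,+\infty)\to[0,+\infty)$ with $\omega(t)\to0$ as $t\to0$. A \emph{continuum} is a compact connected set. A path $\beta$ is identified with its image in $\dist(z,\beta)$ and $\diam\beta$, and $\int_\beta$ is taken with respect to arc length.

A compact set $\Sigma$ has \emph{zero $p$-capacity} if there are $\eta_k\in C_c^\infty(\R^N;[0,1])$, equal to $1$ near $\Sigma$, with $\eta_k\to0$ in $W^{1,p}(\R^N)$. For $p\le N$ this holds whenever $\mathcal H^{N-p}(\Sigma)<+\infty$, in particular for finite sets. For $p>N$ it means $\Sigma=\emptyset$.

For open sets $D_n,D\subset\Omega$ we write $D_n\to D$ if $\overline\Omega\setminus D_n\to\overline\Omega\setminus D$ in the Hausdorff distance. Then $d_{D_n}\to d_D$ uniformly, so each compact subset of $D$ lies in $D_n$ for large $n$. Hence $|D\setminus D_n|\to0$, and $|D_n|\to|D|$ is equivalent to $|D_n\setminus D|\to0$.

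\subsection{Necessary conditions for Mosco convergence}
Functions and their gradients are extended by $0$ outside their domain, which makes $W^{1,p}(D)$ a closed subspace of $L^p(\Omega;\R^{N+1})$. We say that $W^{1,p}(D_n)$ converges to $W^{1,p}(D)$ \emph{in the sense of Mosco} if
\begin{enumerate}[(M1)]
\item weak limits of elements of $W^{1,p}(D_n)$, along any subsequence, belong to $W^{1,p}(D)$;
\item every element of $W^{1,p}(D)$ is a strong limit of elements of $W^{1,p}(D_n)$.
\end{enumerate}
To prove this it is enough to show that every subsequence has a further subsequence for which it holds.

For disjoint closed balls $E_0,E_1$ in an open set $G$, let
\[ \capa_p(E_0,E_1;G)=\inf\Big\{\int_G|\nabla v|^p \Bigm| v\in C^1(G),\ v=0\text{ on }E_0,\ v=1\text{ on }E_1\Big\}. \]
This number vanishes if the balls lie in different components of $G$.

\begin{definition}\label{def:leak}
Let $D_n\to D$. There is \emph{no leak at} $\xi\in\R^N$ if for every $R>0$ there exists $0<\rho<R$ such that
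\[ \lim_{n\to\infty}\capa_p\big(E_0,E_1;D_n\cap B_\rho(\xi)\big)=0 \]
whenever $E_0,E_1\subset D\cap B_\rho(\xi)$ are closed balls lying in different components of $D\cap B_R(\xi)$.
\end{definition}

The condition holds trivially if $\xi\notin\partial D$.

\begin{proposition}\label{prop:nec}
Let $D_n\to D$. Then \textnormal{(M1)} holds if and only if $|D_n|\to|D|$. If \textnormal{(M2)} holds, there is no leak at any point, and every $\rho<R$ is admissible in Definition~\ref{def:leak}.
\end{proposition}

\begin{proof}
The first assertion is well known, see \cite[Section~2]{FR}. A weak limit $(u,F)$ of $(u_n,\nabla u_n)$ satisfies $F=\nabla u$ in $D$, and it vanishes outside $D$ if $|D_n\setminus D|\to0$. Conversely, (M1) forces all weak limit points of $\chi_{D_n}$ to vanish outside $D$, whence $|D_n\setminus D|\to0$.

Assume (M2), and take $\xi$, $\rho<R$, $E_0$, $E_1$ as in the definition. Let $A$ be the component of $D\cap B_R(\xi)$ containing $E_1$, and let $\varphi\in C_c^\infty(B_R(\xi))$ equal $1$ on $B_\rho(\xi)$. Then $u=\varphi\chi_A$ belongs to $C^\infty(D)\cap W^{1,p}(D)$. It is a strong limit of functions $u_n\in W^{1,p}(D_n)$, which may be taken smooth by the Meyers--Serrin theorem. Let $\psi\in C_c^\infty(D)$ equal $1$ on $E_0\cup E_1$. The functions $u_n+\psi(u-u_n)$ are admissible for the capacity when $n$ is large, and they also converge strongly to $u$. The claim follows since $\nabla u=0$ in $B_\rho(\xi)$.
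\end{proof}

\section{Classes of open sets and Mosco convergence}\label{sec:mosco}

\begin{definition}\label{def:sep}
Let $U\subset\R^N$ be open, let $\lambda\ge1$ and let $\omega$ be a modulus of continuity. A bounded open set $D$ belongs to the \emph{class} $\Sep(U,\lambda,\omega)$ if any two points $x,y$ in the same component of $D\cap U$ lie in a continuum $\Gamma\subset D$ such that
\begin{equation}\label{eq:sep}
\dist(z,\beta)\le\min\{\lambda\, d_D(z),\ \omega(\diam\beta)\}
\end{equation}
for every $z\in\Gamma$ and every path $\beta$ joining $x$ to $y$ in $D\cap U$.

Let $\Sigma$ be compact, possibly empty. We say that $D$ satisfies the \emph{separation condition outside} $\Sigma$ if for each $\xi\notin\Sigma$ there are $U\ni\xi$, $\lambda$ and $\omega$ with $D\in\Sep(U,\lambda,\omega)$. A sequence $D_n$ satisfies it \emph{uniformly} if for each $\xi\notin\Sigma$ the same $U$, $\lambda$ and $\omega$ work for all large $n$.
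\end{definition}

The parameters may degenerate in any way as $\xi$ approaches $\Sigma$.

To produce examples, recall that the quasihyperbolic length of a path $\gamma$ in a bounded domain $G$ is $\int_\gamma 1/d_G$. The domain is \emph{$\delta$-hyperbolic} if, in the resulting metric, each side of any geodesic triangle lies within distance $\delta$ of the union of the other two. Uniform and inner uniform domains are $\delta$-hyperbolic, and so are their $K$-quasiconformal images, with $\delta$ depending only on $N$, $K$ and the uniformity constant \cite{BHK,GO}. This covers bi-Lipschitz images of balls and half-balls. It also covers all bounded simply connected planar domains, with an absolute $\delta$.

\begin{proposition}\label{prop:hyp}
Suppose that each component of $D\cap U$ is contained in a $\delta$-hyperbolic domain $G\subset D$. Then $D\in\Sep(U,\lambda,\omega)$ with $\lambda=\lambda(N,\delta)$ and $\omega(t)=\lambda t$.
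\end{proposition}

\begin{proof}
Let $\Gamma$ be a quasihyperbolic geodesic of $G$ from $x$ to $y$, and let $\beta$ be any path in $G$ with the same endpoints. The ball separation property states that $\dist(z,\beta)\le\lambda d_G(z)$ for all $z\in\Gamma$, see \cite{BHK,BB} or \cite[Lemma~2.1]{KRZ}. The diameter form of the Gehring--Hayman inequality states that $\diam\Gamma\le\lambda\diam\beta$, see \cite[Theorem~1.2]{ZRG} and \cite[Section~5]{Na}. In both, $\lambda$ depends only on $N$ and $\delta$. Since $d_G\le d_D$, we obtain \eqref{eq:sep}.
\end{proof}

Our classes are closed.

\begin{proposition}\label{prop:closed}
If $D_n\in\Sep(U,\lambda,\omega)$ and $D_n\to D$, then $D\in\Sep(U,\lambda,\omega)$.
\end{proposition}

\begin{proof}
Let $x,y$ lie in one component of $D\cap U$. Each path $\beta$ joining them in $D\cap U$ lies in $D_n\cap U$ for large $n$. Let $\Gamma_n\subset D_n$ be the continua associated with $x,y$. A subsequence converges in the Hausdorff distance to a continuum $\Gamma$ containing $x$ and $y$. For each fixed $\beta$, inequality \eqref{eq:sep} passes to the limit. If $z\in\Gamma$ had $d_D(z)=0$, it would give $z\in\beta\subset D$, which is absurd. So $\Gamma\subset D$.
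\end{proof}

We can now state the two main results.

\begin{theorem}\label{thm:volume}
Let $D_n\to D$ and assume one of the following.
\begin{enumerate}[a\textnormal{)}]
\item $1<p\le N$, and the $D_n$ satisfy the separation condition uniformly outside a compact set $\Sigma$ of zero $p$-capacity.
\item $1<p<+\infty$, $D_n\in\Sep(\R^N,\lambda,\omega)$ for all $n$, and $D$ is connected.
\end{enumerate}
Then $W^{1,p}(D_n)$ converges to $W^{1,p}(D)$ in the sense of Mosco if and only if $|D_n|\to|D|$.
\end{theorem}

\begin{theorem}\label{thm:criterion}
Let $1<p<+\infty$ and let $D$ satisfy the separation condition outside a compact set $\Sigma$ of zero $p$-capacity. Let $D_n$ be arbitrary open sets with $D_n\to D$. Then $W^{1,p}(D_n)$ converges to $W^{1,p}(D)$ in the sense of Mosco if and only if $|D_n|\to|D|$ and there is no leak at any point of $\partial D\setminus\Sigma$.
\end{theorem}

We prove the second theorem first, by means of two lemmas. The first lemma holds in any bounded open set, and it controls a function along paths which may leave that set.

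\begin{lemma}\label{lem:whitney}
Let $\lambda\ge1$ and let $u_0\in W^{1,p}(D)$ be bounded. There exist a bounded $u\in C^\infty(D)\cap W^{1,p}(D)$ with $u_0-u\in W^{1,p}_0(D)$, and a lower semicontinuous $g:\R^N\to[0,+\infty]$ in $L^p(\R^N)$, with the following property. Let $\beta$ be a rectifiable path in $\R^N$ whose endpoints $x,y$ lie in a continuum $\Gamma\subset D$ such that
\begin{equation}\label{eq:shadow}
\dist(z,\beta)\le\min\{\lambda\, d_D(z),\ \diam\beta\}\quad\text{for all }z\in\Gamma.
\end{equation}
Then $|u(x)-u(y)|\le\int_\beta g$.
\end{lemma}

\begin{proof}
Take a Whitney decomposition of $D$ into closed cubes $Q$, see \cite[Chapter~VI]{St}. Thus $\diam Q\le d_D\le5\diam Q$ on $Q$. The dilated cubes $Q^*=\frac98Q$ lie in $D$ and have bounded overlap. There is a smooth partition of unity $\psi_Q$, supported in $Q^*$, with $|\nabla\psi_Q|\le C/\diam Q$. Let $m_Q$ be the mean of $u_0$ on $Q^*$ and put $u=\sum_Qm_Q\psi_Q$.

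By the Poincar\'e inequality, $\|\psi_Q(u_0-m_Q)\|_{W^{1,p}}\le C\|\nabla u_0\|_{L^p(Q^*)}$. By bounded overlap, $u_0-u=\sum_Q\psi_Q(u_0-m_Q)$ converges in $W^{1,p}_0(D)$. On $Q$ we have $\nabla u=\sum_{Q'}(m_{Q'}-m_Q)\nabla\psi_{Q'}$, where $Q'$ runs over the boundedly many cubes touching $Q$. These have size comparable to $Q$, and $|Q^*\cap Q'^*|\ge c|Q|$. Setting $a_Q=\max_Q|\nabla u|$, the Poincar\'e inequality gives
\[ \sum_Qa_Q^p|Q|\le C\int_D|\nabla u_0|^p<+\infty. \]

Let $B_Q$ be the open ball concentric with $Q$ of radius $(5\lambda+2)\diam Q$, and put
\[ g=2\sum_Qa_Q\chi_{B_Q}. \]
This function is lower semicontinuous. It belongs to $L^p$ by a standard duality argument, see \cite{Bo}. Indeed, if $0\le f\in L^{p'}$ and $Mf$ is its uncentred maximal function, then
\[ \int gf\le C\sum_Qa_Q\int_QMf\le C\Big(\sum_Qa_Q^p|Q|\Big)^{1/p}\|f\|_{L^{p'}}. \]

If $\beta\subset D$, the conclusion follows from $g\ge|\nabla u|$. Suppose then that $\beta$ meets $\R^N\setminus D$, and let $Q$ contain a point $z\in\Gamma$. By \eqref{eq:shadow},
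\[ \diam Q\le d_D(z)\le\dist(z,\beta)+\diam\beta\le2\diam\beta, \]
and some $b\in\beta$ has $|b-z|\le5\lambda\diam Q$. The ball $B_{\diam Q}(b)$ is contained in $B_Q$. Whether or not $\beta$ leaves this ball, its length inside it is at least $\frac12\diam Q$. Finally, $u(\Gamma)$ is an interval covered by the intervals $u(Q)$ with $Q\cap\Gamma\ne\emptyset$. Hence
\[ |u(x)-u(y)|\le\sum_{Q\cap\Gamma\ne\emptyset}a_Q\diam Q\le\int_\beta g.\qedhere \]
\end{proof}

The second lemma discards the paths of $D_n$ whose limits cannot be followed inside $D$. As in Fuglede's treatment of exceptional path families, this is done with weights bounded in $L^p$.

\begin{lemma}\label{lem:paths}
Let $D_n\to D$ and $|D_n|\to|D|$. Let $B$ be a ball such that there is no leak at any point of $\overline B$. Then there are locally bounded Borel functions $h_n\ge1$ on $D_n$, with $\sup_n\|h_n\|_{L^p(D_n)}<+\infty$, having the following property.

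Suppose that, along a subsequence, $\beta_n:[0,1]\to D_n\cap B$ are paths of constant speed $\ell_n\to\ell\in(0,+\infty)$ which converge uniformly to $\beta$, and that $\sup_n\int_{\beta_n}h_n<+\infty$. Put $T=\beta^{-1}(D)$. Then
\begin{enumerate}[i\textnormal{)}]
\item $T$ has full measure in $[0,1]$;
\item for $s<t$ in $T$ and $\sigma>0$, the points $\beta(s)$ and $\beta(t)$ are joined by a path in $D\cap B_\sigma(\beta([s,t]))$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $R=1/k$, $k\ge1$, cover $\overline B$ by finitely many balls $B_{\rho/2}(\xi)$, where $\xi\in\overline B$ and $\rho=\rho(\xi,R)$ is given by Definition~\ref{def:leak}. For each triple $(\xi,\rho,R)$ so selected, consider all pairs $E_0,E_1$ as in that definition with rational centres and radii. These configurations form a countable family, which we index by $j\geq1$.

For the $j$-th configuration and large $n$ there are admissible functions $\zeta_{j,n}\in C^1(D_n\cap B_\rho(\xi))$ with $\|\nabla\zeta_{j,n}\|_{L^p}\to0$ as $n\to\infty$. Let $f_{j,n}=|\nabla\zeta_{j,n}|$ on $D_n\cap B_{\rho/2}(\xi)$ and $f_{j,n}=0$ elsewhere. For the finitely many remaining $n$, let $f_{j,n}=0$. Each $f_{j,n}$ is locally bounded on $D_n$.

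Choose increasing compact sets $F_k\subset D$ with $|D\setminus F_k|\le2^{-kp}$. Choose integers $m_n\ge0$ tending to infinity so slowly that
\[ m_n|D_n\setminus D|^{1/p}+m_n\sum_{j\le m_n}\|f_{j,n}\|_{L^p}\le1. \]
Then
\[ h_n=1+\sum_{k=1}^{m_n}\chi_{D_n\setminus F_k}+m_n\sum_{j\le m_n}f_{j,n} \]
satisfies $\|h_n\|_{L^p(D_n)}\le|\Omega|^{1/p}+2$.

Let $\int_{\beta_n}h_n\le C$. If $m_n\ge k$, then $h_n\ge k$ on $D_n\setminus F_k$, so $\{t\mid\beta_n(t)\notin F_k\}$ has measure at most $C/(k\ell_n)$. Since $F_k$ is closed, Fatou's lemma shows that $\{t\mid\beta(t)\notin F_k\}$ has measure at most $C/(k\ell)$. Letting $k\to\infty$ proves \textit{i}).

For \textit{ii}), fix $R=1/k<\sigma/2$. Since $T$ is dense, there are $s=t_0<\dots<t_q=t$ in $T$ such that each $\beta([t_{i-1},t_i])$ lies in one of the balls $B_{\rho/2}(\xi)$ selected for this $R$. Suppose that $\beta(t_{i-1})$ and $\beta(t_i)$ lie in different components of $D\cap B_R(\xi)$. Then they are interior points of the balls $E_0$ and $E_1$ of some configuration $j$. For large $n$ the path $\beta_n|_{[t_{i-1},t_i]}$ joins $E_0$ to $E_1$ in $D_n\cap B_{\rho/2}(\xi)$, so
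\[ \int_{\beta_n}h_n\ge m_n\int_{\beta_n}f_{j,n}\ge m_n\to+\infty, \]
a contradiction. Hence the two points are joined in $D\cap B_R(\xi)\subset D\cap B_\sigma(\beta(t_i))$, and we concatenate these paths.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
By Proposition~\ref{prop:nec}, we only have to show that the two conditions imply (M2). Let $A''$ be the set of elements of $W^{1,p}(D)$ which are strong limits of elements of $W^{1,p}(D_n)$. It is a closed subspace, and it contains $W^{1,p}_0(D)$.

\emph{Step 1: localisation.} Bounded functions $u_0$ are dense in $W^{1,p}(D)$. For such functions $(1-\eta_k)u_0\to u_0$ in $W^{1,p}(D)$, where the $\eta_k$ are the cut-off functions of $\Sigma$. By a partition of unity it is therefore enough to prove that $\varphi u_0\in A''$ for $\varphi\in C_c^\infty(B)$, where $B$ is a ball meeting $D$ and
\[ \overline B\subset U\setminus\Sigma,\qquad D\in\Sep(U,\lambda,\omega). \]
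Let $u$ and $g$ be given by Lemma~\ref{lem:whitney}, and $h_n$ by Lemma~\ref{lem:paths}. Since $\varphi(u_0-u)\in W^{1,p}_0(D)$, it remains to show that $\varphi u\in A''$.

\emph{Step 2: limit paths.} Let $\beta$ be a limit path as in Lemma~\ref{lem:paths}, with endpoints in $D$ and $\int_\beta g<+\infty$. We claim that
\begin{equation}\label{eq:upper}
|u(\beta(1))-u(\beta(0))|\le\int_\beta|\nabla u|\chi_D.
\end{equation}
Let $s<t$ be in $T$ and suppose that $\alpha=\beta|_{[s,t]}$ is not constant. Choose $\tau>0$ with $\omega(2\tau)\le\diam\alpha$. Cut $\alpha$, at points of $T$, into finitely many paths $\alpha_i$ of diameter at most $\tau$. For every small $\sigma>0$, Lemma~\ref{lem:paths} joins the endpoints of $\alpha_i$ by a path in $D\cap B_\sigma(\alpha_i)\subset D\cap U$, of diameter at most $2\tau$. The continuum $\Gamma_i$ associated with these endpoints does not depend on $\sigma$. So \eqref{eq:sep} gives, as $\sigma\to0$,
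\[ \dist(z,\alpha_i)\le\min\{\lambda\, d_D(z),\ \omega(2\tau)\}\quad\text{for all }z\in\Gamma_i. \]
Thus $\alpha$ and the continuum $\bigcup_i\Gamma_i$ satisfy \eqref{eq:shadow}, and
\[ |u(\beta(t))-u(\beta(s))|\le\int_s^t(g\circ\beta)\,|\beta'|. \]
This inequality is trivial if $\alpha$ is constant, so it holds for all $s<t$ in $T$. Hence $u\circ\beta$ extends from $T$ to an absolutely continuous function on $[0,1]$. The set $T$ is relatively open and has full measure, so the derivative of this function is $\nabla u(\beta)\cdot\beta'$ almost everywhere. This proves \eqref{eq:upper}.

\emph{Step 3: weighted distances.} Fix $\varepsilon>0$ and a nonempty compact set $Y\subset D\cap B$. The function $w=|\nabla u|\chi_D+\varepsilon g$ is lower semicontinuous on $\R^N$. For $x,y\in D_n\cap B$ put
\[ w_n=\min\{n,w\}+\varepsilon h_n,\qquad P_n(x,y)=\inf_\beta\int_\beta w_n\in[0,+\infty], \]
where $\beta$ runs over the rectifiable paths joining $x$ to $y$ in $D_n\cap B$. We claim that
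\begin{equation}\label{eq:en}
e_n:=\sup_{x,y\in Y}\big(u(x)-u(y)-P_n(x,y)\big)\to0.
\end{equation}
Taking $x=y$ shows that $e_n\ge0$. If \eqref{eq:en} fails, then along a subsequence there are $c>0$, points $x_n\to x$ and $y_n\to y$ in $Y$, and paths $\beta_n$ joining $x_n$ to $y_n$ in $D_n\cap B$ with
\[ \int_{\beta_n}w_n\le u(x_n)-u(y_n)-c. \]
In particular $x\ne y$, and the integrals $\int_{\beta_n}h_n$ are bounded. So are the lengths $\ell_n$ of the $\beta_n$. Parametrise $\beta_n$ on $[0,1]$ with constant speed. Along a further subsequence, $\ell_n\to\ell>0$ and $\beta_n\to\beta$ uniformly, with $|\beta'|\le\ell$. By lower semicontinuity and Fatou's lemma,
\[ \int_\beta w\le\ell\int_0^1w(\beta(t))\,dt\le\liminf_n\int_{\beta_n}w_n\le u(x)-u(y)-c. \]
Hence $\int_\beta g<+\infty$ and \eqref{eq:upper} is violated. This proves \eqref{eq:en}.

\emph{Step 4: extension.} Let $S=\sup_D|u|$ and define, for $x\in D_n\cap B$,
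\[ v_n(x)=\min\Big\{S,\ \inf_{y\in Y}\big(u(y)+P_n(x,y)\big)\Big\}. \]
Then $|v_n|\le S$, and $u-e_n\le v_n\le u$ on $Y$. For every segment $[x,x']\subset D_n\cap B$ we have $|v_n(x)-v_n(x')|\le\int_{[x,x']}w_n$. Since $w_n$ is locally bounded, $v_n$ is locally Lipschitz. Differentiating along lines, in a countable dense set of directions, we get $|\nabla v_n|\le w_n$ almost everywhere. So $v_n\in W^{1,p}(D_n\cap B)$ and, since $|D_n\setminus D|\to0$,
\begin{align*}
\limsup_n\|v_n-u\|_{L^p(B)}&\le2S\,|(D\cap B)\setminus Y|^{1/p},\\
\limsup_n\|\nabla v_n\|_{L^p(B)}&\le\|\nabla u\|_{L^p(B)}+C\varepsilon,
\end{align*}
with $C$ independent of $\varepsilon$ and $Y$.

Let $\varepsilon\to0$ and let $Y$ exhaust $D\cap B$. A diagonal choice gives $v_n\in W^{1,p}(D_n\cap B)$ with $v_n\to u$ in $L^p(B)$ and $\limsup_n\|\nabla v_n\|_{L^p(B)}\le\|\nabla u\|_{L^p(B)}$. Every weak limit point of $\nabla v_n$ equals $\nabla u$ in $D\cap B$ and vanishes in $B\setminus D$. By uniform convexity, $\nabla v_n\to\nabla u$ strongly in $L^p(B;\R^N)$. Therefore $\varphi v_n\in W^{1,p}(D_n)$ converges strongly to $\varphi u$.
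\end{proof}

The next proof shows that, under the uniform condition, a leak has to pass through a single point. It plays the role of the approximation of locally constant functions in \cite{BV,DEP}.

\begin{proof}[Proof of Theorem~\ref{thm:volume}]
In case \textit{b}) we take $\Sigma=\emptyset$ and $U=\R^N$. By Proposition~\ref{prop:closed}, $D$ satisfies the separation condition outside $\Sigma$. By Theorem~\ref{thm:criterion}, it suffices to show that there is no leak at any $\xi\notin\Sigma$.

Let $U,\lambda,\omega$ be the parameters at $\xi$. Given $R>0$, choose $\rho>0$ with $B_\rho(\xi)\subset U$ and $\rho+\omega(2\rho)<R$. Let $E_0,E_1$ be as in Definition~\ref{def:leak}, with centres $x,y$, and suppose that along a subsequence
\begin{equation}\label{eq:capc}
\capa_p\big(E_0,E_1;D_n\cap B_\rho(\xi)\big)\ge c>0.
\end{equation}
Then $x$ and $y$ are joined by a path in $D_n\cap B_\rho(\xi)$. By \eqref{eq:sep}, the continua $\Gamma_n$ associated with them lie in the closed ball with centre $\xi$ and radius $\rho+\omega(2\rho)$. Along a further subsequence they converge to a continuum $\Gamma\subset B_R(\xi)$ containing $x$ and $y$. These points lie in different components of $D\cap B_R(\xi)$, so there is $z\in\Gamma\setminus D$. Take $z_n\in\Gamma_n$ with $z_n\to z$. Every path $\beta$ joining $x$ to $y$ in $D_n\cap U$ satisfies
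\begin{equation}\label{eq:pinch}
\dist(z,\beta)\le|z-z_n|+\lambda\, d_{D_n}(z_n),
\end{equation}
and the right-hand side tends to $0$.

In case \textit{b}), apply \eqref{eq:pinch} to a fixed path joining $x$ to $y$ in $D$. We get $z\in D$, a contradiction.

In case \textit{a}), points have zero $p$-capacity. So there are $s>0$ and $\eta\in C_c^\infty(\R^N\setminus(E_0\cup E_1))$ with $\eta=1$ on $B_{2s}(z)$ and $\int|\nabla\eta|^p<c$. Let $A_n$ be the component of $(D_n\cap B_\rho(\xi))\setminus\overline{B_s(z)}$ containing $E_1$. By \eqref{eq:pinch}, it does not meet $E_0$ for large $n$. Then $(1-\eta)\chi_{A_n}$ is smooth in $D_n\cap B_\rho(\xi)$ and admissible for the capacity. Its energy is less than $c$, which contradicts \eqref{eq:capc}.
\end{proof}

\begin{remark}
For Jones' $(\varepsilon,\delta)$-domains and for inner uniform domains, with fixed constants, the continua can be chosen so that $\min\{|z-x|,|z-y|\}\le\lambda d_{D_n}(z)$ on $\Gamma_n$. Then $\Gamma\subset D$ in the proof above. So for these domains the conclusion of Theorem~\ref{thm:volume} holds for every $1<p<+\infty$.
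\end{remark}

\begin{corollary}\label{cor:hyp}
Let $D_n\to D$ and $|D_n|\to|D|$. Suppose that all components of all the $D_n$ are $\delta$-hyperbolic with the same $\delta$, for instance that they are $K$-quasiconformal images of a ball with the same $K$. Then $W^{1,p}(D_n)$ converges to $W^{1,p}(D)$ in the sense of Mosco for $1<p\le N$. If $D$ is connected, this holds for all $1<p<+\infty$.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:hyp} with $U=\R^N$, and then Theorem~\ref{thm:volume}.
\end{proof}

\begin{remark}
The planar theorem of \cite{BV,DEP} follows from Theorem~\ref{thm:volume}. Let $N=2$ and let the sets $\R^2\setminus D_n$ have a bounded number of components. Along a subsequence, the bounded components converge to continua. Let $\Sigma$ be the finite set formed by those limits which are points. If $\xi\notin\Sigma$, a small disc $U$ centred at $\xi$ contains no component of $\R^2\setminus D_n$ for large $n$. The complement of $D_n\cap U$ in the sphere is then connected, so all components of $D_n\cap U$ are simply connected. Hence Proposition~\ref{prop:hyp} applies.
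\end{remark}

\section{Optimality of the assumptions}\label{sec:examples}

In all the examples the sets $D_n$ decrease, so they converge to the interior $D$ of their intersection. In all of them $|D_n|\to|D|$.

\begin{example}[The range of $p$]
Let $D_n=B_{1+1/n}(e_N)\cup B_{1+1/n}(-e_N)$, so that $D$ is the union of two balls tangent at $0$. A M\"obius map sending a common point of the two spheres to infinity takes $D_n$ to a dihedral wedge whose opening is between a half turn and a full turn. Rescaling the angle maps this wedge onto a half-space, with bounded dilatation. So the $D_n$ are $K$-quasiconformal balls with a fixed $K$.

Let $p>N$ and suppose that $u_n\in W^{1,p}(D_n)$ converges strongly to $\chi_{B_1(e_N)}$. By Morrey's inequality in each of the two unit balls, $u_n(0)$ tends both to $1$ and to $0$. Thus (M2) fails for every $p>N$.
\end{example}

The other examples use a standard trace estimate.

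\begin{lemma}\label{lem:trace}
Let $\mu$ be a probability measure on a compact set $Z$, put $m(t)=\sup_x\mu(B_t(x))$, and assume that
\begin{equation}\label{eq:frostman}
\sum_{j\ge1}\big(2^{j(N-p)}m(2^{-j})\big)^{1/p}<+\infty.
\end{equation}
Let $G^+,G^-$ be bounded open sets and let $c,t_0\in(0,1)$. Suppose that from each $\xi\in Z$ there start $2$-Lipschitz paths $\gamma^\pm$ with $B_{ct}(\gamma^\pm(t))\subset G^\pm$ for $0<t\le t_0$. Then there is $c_0>0$ such that
\begin{equation}\label{eq:trace}
\|v-1\|_{W^{1,p}(G^+)}+\|v\|_{W^{1,p}(G^-)}\ge c_0
\end{equation}
for every $v\in W^{1,p}(G^+\cup G^-)$ which is continuous on $G^+\cup G^-\cup Z$.
\end{lemma}

\begin{proof}
Let $t_i=\theta^it_0$, with $\theta<1$ so close to $1$ that consecutive balls $B_{ct_i}(\gamma^-(t_i))$ overlap in a fixed fraction of their volume. The means of $v$ on these balls tend to $v(\xi)$. By the Poincar\'e inequality,
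\[ |v(\xi)|\le C\|v\|_{L^p(G^-)}+C\sum_{i\geq0} t_i^{1-N/p}\|\nabla v\|_{L^p(G^-\cap B_{3t_i}(\xi))}. \]
By Fubini's theorem, the $L^p(\mu)$ norm of the $i$-th term of the sum is at most $(t_i^{p-N}m(3t_i))^{1/p}\|\nabla v\|_{L^p(G^-)}$. So \eqref{eq:frostman} gives $\|v\|_{L^p(\mu)}\le C\|v\|_{W^{1,p}(G^-)}$. The same holds for $v-1$ on $G^+$, and we add the two estimates.
\end{proof}

The next construction is akin to the porous sets used by Koskela \cite{K} in the study of removability.

\begin{example}[The linear dependence on $d_D$]
Let $1<p<N$ and let $\phi$ be any modulus of continuity with $\phi(t)/t\to+\infty$ as $t\to0$. We show that Theorem~\ref{thm:volume}~\textit{a}) fails, with $\Sigma=\emptyset$, if $d_D(z)$ is replaced by $\phi(d_D(z))$ in \eqref{eq:sep}.

\emph{Construction.} For a set $I$ of positive integers, let $Z\subset\pi$ consist of the points whose first $N-1$ coordinates have the form $\sum_{j\in I}\epsilon_j2^{-j}$ with $\epsilon_j\in\{0,1\}$. Let $\mu$ be the law of such a point when all digits are independent and fair. Put
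\[ b_j=(N-1)\,\#(I\cap[1,j])-(N-p)j. \]
The set $Z_j$ of points of $Z$ with no digits beyond the $j$-th has $2^{b_j+(N-p)j}$ elements and is $\sqrt N2^{-j}$-dense in $Z$. Moreover, $2^{j(N-p)}m(2^{-j})\le C2^{-b_j}$.

The sequence $b_j$ rises by $p-1$ when $j\in I$ and falls by $N-p$ otherwise. Starting from $j_0=0$, we define $I$ on successive blocks $(j_{k-1},j_k]$. In each block $b_j$ first rises for a long time, and then falls until $b_{j_k}\in[k,k+N)$. We make the rise so long that
\[ \tau_k=2^{-j_k}\quad\text{and}\quad\sigma_k=4^{-k/(N-p)}\tau_k\quad\text{satisfy}\quad\phi(\sigma_k)\ge\tau_k. \]
The $k$-th block contributes at most $C2^{-k/p}$ to $\sum_j2^{-b_j/p}$, so \eqref{eq:frostman} holds. Also $\mathcal H^{N-1}(Z)=0$, because $I$ omits infinitely many integers.

Let $\Omega=B_{3N}$ and let $G^\pm=\Omega\cap\{\pm x_N>0\}$. For a large $k_0$ put
\[ O=\pi\cap\bigcup_{k\ge k_0}B_{\sigma_k}(Z_{j_k}),\qquad O_n=O\cup(\pi\cap B_{1/n}(Z)),\qquad D_n=G^+\cup G^-\cup O_n. \]

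\emph{Failure of \textnormal{(M2)}.} Let $\psi$ be the supremum of the functions $\min\{1,(2-|x-a|/\sigma_k)_+\}$ over $k\ge k_0$ and $a\in Z_{j_k}$. Then $\psi=1$ near $O$, and
\[ \|\psi\|_{W^{1,p}(\R^N)}^p\le C\sum_{k\ge k_0}\#Z_{j_k}\,\sigma_k^{N-p}\le C2^{-k_0}. \]
Since $D\cap\pi\subset O\cup Z$, the two traces of $u=(1-\psi)\chi_{G^+}$ agree almost everywhere on $D\cap\pi$. So $u\in W^{1,p}(D)$. If $u$ were a strong limit of functions $u_n\in W^{1,p}(D_n)$, we could take them smooth in $D_n\supset Z$. Then \eqref{eq:trace} would give $\|\psi\|_{W^{1,p}}\ge c_0$, which is false for large $k_0$.

\emph{The weakened condition.} Near points outside $\overline{B_N}$, Proposition~\ref{prop:hyp} applies with the half-balls $G^\pm$; note that $t\le C\phi(t)$ for bounded $t$. Let then $U$ be a ball of radius $\tau_{k_0}/4$ centred in $\overline{B_N}$, and let $x\neq y$ be joined in $D_n\cap U$. If both lie in $\{\pm x_N\ge0\}$, take for $\Gamma$ the polygonal path with vertices $x$, $x\pm|x-y|e_N$, $y\pm|x-y|e_N$, $y$.

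Suppose instead that $x_N>0>y_N$. Let $t$ be twice the infimum of the diameters of the paths joining them in $D_n\cap U$, and let $k\geq k_0$ satisfy $\tau_{k+1}<t\le\tau_k$. Some $o\in O_n$ lies within distance $t$ of $x$ and $y$, and $O_n$ is a union of discs centred on $Z$. If $o$ lies in such a disc of radius at least $t$, put $\sigma=\tau=t$. Otherwise $\dist(o,Z)<\tau_k$, and we put $\sigma=\sigma_k$, $\tau=\tau_k$. In both cases $O_n$ contains a disc of radius $\sigma$ with centre $a$, where
\[ |a-o|\le C\tau,\qquad t\le\tau\le\tau_k,\qquad\tau\le C\phi(\sigma). \]
Let $\Gamma$ have vertices $x$, $x+\tau e_N$, $a+\tau e_N$, $a-\tau e_N$, $y-\tau e_N$, $y$. It lies in $B_{C\tau}(x)$. On its first and last sides $\dist(z,\{x,y\})\le d_{D_n}(z)$, and on the others $d_{D_n}(z)\ge\sigma$. Therefore
\[ \dist(z,\{x,y\})\le C\min\{\phi(d_{D_n}(z)),\ \tau_k\}\quad\text{for all }z\in\Gamma. \]
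As $\tau_k$ is a non-decreasing function of $t$ which tends to $0$ with $t$, the weakened condition holds uniformly in $n$.

There is no leak in this example. Indeed, $D\cap B_R(\xi)$ is connected if $\xi\in Z$, and near any other point $D_n$ coincides with $D$ for large $n$. So the hypothesis on $D$ cannot be omitted from Theorem~\ref{thm:criterion}.
\end{example}

In the last two examples $N=3$, $x=(x',x_3)$ and $P=(-1,1)^2$. For a Lipschitz function $f\ge0$ on $\overline P$ which is positive on $\partial P$, we take
\[ D_n=\{x'\in P,\ 0<x_3<f(x')+1/n\},\qquad D=\{x'\in P,\ 0<x_3<f(x')\}. \]
Each $D_n$ is a Lipschitz domain homeomorphic to a ball. Its six faces are images of a square under uniformly bi-Lipschitz maps of $\R^3$, so they lie in a fixed class $\mathcal{MR}(r,L)$, see the Appendix. Functions continuous on $\overline{D_n}$ are dense in $W^{1,p}(D_n)$, so Lemma~\ref{lem:trace} can be used to disprove (M2).

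\begin{example}[Lipschitz faces and trivial topology are not enough]\label{ex:snow}
Let $p>1$, and let $J\subset P$ be a quasicircle of Hausdorff dimension greater than $3-p$. Such curves exist by \cite{GV}. Take $f=\dist(\cdot,J)$. Then $D$ has two components $G^\pm$, lying over the two sides of $J$.

Both sides of a quasicircle are uniform domains \cite{MS}. So from each point of $J$ there starts, on each side, a $1$-Lipschitz path $\gamma$ with $f(\gamma(t))\ge ct$ for $t\le t_0$, where $c$ and $t_0$ do not depend on the point. The ball with centre $(\gamma(t),ct/4)$ and radius $ct/4$ lies in the corresponding $G^\pm$. By Frostman's lemma, $Z=J\times\{0\}$ carries a probability measure with $m(t)\le Ct^s$ for some $s>3-p$, which gives \eqref{eq:frostman}. By \eqref{eq:trace}, condition (M2) fails for $u=\chi_{G^+}$.

If instead the dimension of $J$ is less than $3-p$, Mosco convergence holds by Theorem~\ref{thm:nogluing}.
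\end{example}

\begin{example}[The class of Fornoni and Rondi for $p>2$]
Let $p>2$ and let $F\subset[-\frac12,\frac12]$ be compact, nowhere dense and of positive length. Put $h=\dist(x_2,F)$ and
\[ f(x_1,x_2)=(|x_1|-h)_++h^p\ge(|x_1|/2)^p. \]
Split the top and bottom faces of $D_n$ along $x_1=0$. A point of a face at distance $t$ from the singular set of that face is then at distance at least $ct^p$ from the other faces. So the $D_n$ lie in a fixed class $\mathcal O(r,L,M_0,\omega)$.

The set $D$ is Lipschitz near every boundary point outside $Z=\{0\}\times F\times\{0\}$. For $\xi\in Z$, the part of $D$ over a small disc centred at $\xi'$ is connected and has small diameter. Hence there is no leak at any point.

Let $u=\max\{0,\min\{1,x_1/h\}\}$, with $u=\chi_{\{x_1>0\}}$ where $h=0$. This function is locally Lipschitz in $D$. Its gradient is at most $2/h$, and vanishes almost everywhere outside $\{0<x_1<h\}$. On this last set $f=h^p$, so $u\in W^{1,p}(D)$. Let $G^\pm=\{x'\in P,\ 0<x_3<\pm x_1-h\}$. Then $u=1$ on $G^+$ and $u=0$ on $G^-$. Both sets contain fixed cones with vertex at any point of $Z$. Normalised length on $Z$ satisfies \eqref{eq:frostman}, because $p>2$. By \eqref{eq:trace}, condition (M2) fails for $u$.
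\end{example}

\appendix

\section{Comparison with the class $\mathcal O(r,L,M_0,\omega)$}

We recall the definitions of \cite[Section~3]{FR}. A compact set $H\subset\overline\Omega$ is a \emph{Lipschitz hypersurface} with constants $r,L$ if for each $x\in H$ there is an $L$-bi-Lipschitz map $\Phi_x:B_r(x)\to\R^N$ with $\Phi_x(x)=0$ and $\Phi_x(H\cap B_r(x))\subset\pi$. The set $\bdry(H)$ consists of those $x$ for which this image is not a neighbourhood of $0$ in $\pi$. The hypersurface belongs to $\mathcal{MR}(r,L)$ if at all such points the image equals $\Phi_x(B_r(x))\cap\pi\cap\{y_{N-1}\ge0\}$.

A Lipschitz hypersurface $K$ belongs to $\mathcal{FR}(r,L,M_0)$ if it is a union of at most $M_0$ sets of $\mathcal{MR}(r,L)$. The union of their boundaries is the singular set $\sing(K)\supset\bdry(K)$. Finally, $D\in\mathcal O(r,L,M_0,\omega)$ if $\partial D$ is a finite union of sets $K^i\in\mathcal{FR}(r,L,M_0)$ which satisfy the \emph{gluing condition}: a point of $K^i$ at distance at least $t>0$ from $\sing(K^i)$ is at distance at least $\omega(t)>0$ from the other $K^j$. One sets $\sing(\partial D)=\bigcup_i\sing(K^i)$.

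We use two elementary facts. First, let $H$ be a Lipschitz hypersurface, $x\in H$, $0<s\le r$ and $B_s(x)\cap\bdry(H)=\emptyset$. By \cite[Remark~3.2]{FR}, the set $V=\Phi_x^{-1}(B_{s/L})$ satisfies
\begin{equation}\label{eq:chart}
B_{s/L^2}(x)\subset V\subset B_s(x),\qquad\Phi_x(V)=B_{s/L},\qquad\Phi_x(H\cap V)=\pi\cap B_{s/L}.
\end{equation}
So $V\setminus H$ consists of two bi-Lipschitz images of a half-ball, which are $\delta$-hyperbolic with $\delta=\delta(N,L)$.

Second, let $D_n\to D$ and let $\partial D_n\to K$ in the Hausdorff distance, with $|K|=0$. A ball whose closure misses $K$ is, for large $n$, either contained in $D_n$ or disjoint from it. Since $d_{D_n}\to d_D$, it follows that $\chi_{D_n}\to\chi_D$ outside $K$, and
\begin{equation}\label{eq:vol}
\partial D\subset K\subset\R^N\setminus D,\qquad|D_n|\to|D|.
\end{equation}

\begin{proposition}
Let $D_n\in\mathcal O(r,L,M_0,\omega)$ and $D_n\to D$. Along a subsequence, $|D_n|\to|D|$ and the $D_n$ satisfy the separation condition uniformly outside a compact set $\Sigma$ with $\mathcal H^{N-2}(\Sigma)<+\infty$. Consequently, Theorem~\ref{thm:volume} contains \cite[Theorem~3.12]{FR}, which asserts Mosco convergence in this class for $1<p\le2$.
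\end{proposition}

\begin{proof}
By \cite[Remark~3.10 and Proposition~3.11]{FR}, along a subsequence $\partial D_n\to K$ and $\sing(\partial D_n)\to\Sigma$, where $\mathcal H^{N-1}(K)$ and $\mathcal H^{N-2}(\Sigma)$ are finite. So \eqref{eq:vol} holds. For $\xi\notin K$, Proposition~\ref{prop:hyp} applies with $G=U$ a small ball.

Let $\xi\in K\setminus\Sigma$. Take $\xi_n\in\partial D_n$ with $\xi_n\to\xi$, say $\xi_n\in K_n^1$. Fix $0<t<\dist(\xi,\Sigma)$ and put $s=\min\{r,t,\omega(t)\}$. For large $n$, the ball $B_s(\xi_n)$ meets neither $\sing(K_n^1)$ nor the other $K_n^j$. Let $V_n$ be given by \eqref{eq:chart} for $K^1_n$ at $\xi_n$. Each half of $V_n\setminus K_n^1$ is contained in $D_n$ or disjoint from it. Since $U=B_{s/(2L^2)}(\xi)\subset V_n$ for large $n$, Proposition~\ref{prop:hyp} applies again.
\end{proof}

In the final result the hypersurfaces bounding $D_n$ may cross and touch in any way.

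\begin{theorem}\label{thm:nogluing}
Let $1<p\le2$ and $D_n\to D$. Suppose that $\partial D_n=\bigcup_{i=1}^MH_n^i$, where $H_n^i\in\mathcal{MR}(r,L)$ and $H_n^i\to H^i$ in the Hausdorff distance. Let $\Sigma_0$ be the compact set of points $\xi$ belonging to two of the $H^i$ which coincide in no neighbourhood of $\xi$. If $\Sigma_0$ has zero $p$-capacity, then $W^{1,p}(D_n)$ converges to $W^{1,p}(D)$ in the sense of Mosco.
\end{theorem}

\begin{proof}
By \cite[Lemma~3.6]{MR}, $H^i\in\mathcal{MR}(r,L)$ and, along a subsequence, $\bdry(H_n^i)\to\bdry(H^i)$. These boundaries have finite $\mathcal H^{N-2}$ measure, so $\Sigma=\Sigma_0\cup\bigcup_i\bdry(H^i)$ has zero $p$-capacity. With $K=\bigcup_iH^i$ we have \eqref{eq:vol}. It remains to check the hypotheses of Theorem~\ref{thm:criterion} at a point $\xi\in K\setminus\Sigma$, say $\xi\in H^1$.

Given $R>0$, choose $0<s\le\frac12\min\{r,R\}$ such that $\overline{B_{2s}(\xi)}$ misses $\bdry(H^1)$ and $K$ coincides with $H^1$ in this ball. By \eqref{eq:chart}, \eqref{eq:vol} and Proposition~\ref{prop:hyp}, $D$ satisfies the separation condition near $\xi$.

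Take $\xi_n\in H_n^1$ with $\xi_n\to\xi$. For large $n$, let $\Phi_n$ and $V_n$ be given by \eqref{eq:chart} for $H_n^1$ at $\xi_n$. Put $\rho=s/(2L^2)$, so that $B_\rho(\xi)\subset V_n\subset B_{2s}(\xi)$. Suppose that $x,y\in D\cap B_\rho(\xi)$ are joined in $D_n\cap B_\rho(\xi)$ for infinitely many $n$. For these $n$, the points $\Phi_n(x)$ and $\Phi_n(y)$ lie on the same side of $\pi$. The preimage $\gamma_n\subset V_n$ of the segment between them satisfies
\[ \dist(\gamma_n,H_n^1)\ge\min\big\{r/2,\ L^{-2}\dist(\{x,y\},H_n^1)\big\}. \]
The right-hand side has a positive limit. So for large such $n$ the path $\gamma_n$ misses $H^1$, hence also $K$, and it joins $x$ to $y$ in $D\cap B_R(\xi)$. Therefore balls $E_0,E_1$ as in Definition~\ref{def:leak} lie in different components of $D_n\cap B_\rho(\xi)$ for all large $n$, and there is no leak at $\xi$.
\end{proof}

\begin{thebibliography}{99}

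\bibitem{BB} Z.~M. Balogh and S.~M. Buckley, \emph{Geometric characterizations of Gromov hyperbolicity}, Invent. Math. 153 (2003), 261--301.

\bibitem{Bo} B.~Bojarski, \emph{Remarks on Sobolev imbedding inequalities}, in Complex Analysis, Joensuu 1987, Lecture Notes in Math. 1351, Springer, 1988, 52--68.

\bibitem{BHK} M.~Bonk, J.~Heinonen and P.~Koskela, \emph{Uniformizing Gromov hyperbolic spaces}, Ast\'erisque 270 (2001).

\bibitem{BK} S.~Buckley and P.~Koskela, \emph{Sobolev--Poincar\'e implies John}, Math. Res. Lett. 2 (1995), 577--593.

\bibitem{BV} D.~Bucur and N.~Varchon, \emph{Boundary variation for a Neumann problem}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 29 (2000), 807--821.

\bibitem{CD} A.~Chambolle and F.~Doveri, \emph{Continuity of Neumann linear elliptic problems on varying two-dimensional bounded open sets}, Comm. Partial Differential Equations 22 (1997), 811--840.

\bibitem{Ch} D.~Chenais, \emph{On the existence of a solution in a domain identification problem}, J. Math. Anal. Appl. 52 (1975), 189--219.

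\bibitem{DEP} G.~Dal Maso, F.~Ebobisse and M.~Ponsiglione, \emph{A stability result for nonlinear Neumann problems under boundary variations}, J. Math. Pures Appl. 82 (2003), 503--532.

\bibitem{DL} E.~Durand-Cartagena and A.~Lemenant, \emph{Some stability results under domain variation for Neumann problems in metric spaces}, Ann. Acad. Sci. Fenn. Math. 35 (2010), 537--563.

\bibitem{EB} S.~Eriksson-Bique, \emph{Density of Lipschitz functions in energy}, arXiv:2012.01892.

\bibitem{FR} M.~Fornoni and L.~Rondi, \emph{Mosco convergence of Sobolev spaces and Sobolev inequalities for nonsmooth domains}, arXiv:2203.04004.

\bibitem{GO} F.~W. Gehring and B.~G. Osgood, \emph{Uniform domains and the quasi-hyperbolic metric}, J. Analyse Math. 36 (1979), 50--74.

\bibitem{GV} F.~W. Gehring and J.~V\"ais\"al\"a, \emph{Hausdorff dimension and quasiconformal mappings}, J. London Math. Soc. (2) 6 (1973), 504--512.

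\bibitem{G} A.~Giacomini, \emph{A stability result for Neumann problems in dimension $N\ge3$}, J. Convex Anal. 11 (2004), 41--58.

\bibitem{HRT} M.~Hinz, A.~Rozanova-Pierrat and A.~Teplyaev, \emph{Boundary value problems on non-Lipschitz uniform domains: stability, compactness and the existence of optimal shapes}, arXiv:2111.01280.

\bibitem{JS} P.~W. Jones and S.~K. Smirnov, \emph{Removability theorems for Sobolev functions and quasiconformal maps}, Ark. Mat. 38 (2000), 263--279.

\bibitem{K} P.~Koskela, \emph{Removable sets for Sobolev spaces}, Ark. Mat. 37 (1999), 291--304.

\bibitem{KRZ} P.~Koskela, T.~Rajala and Y.~R.-Y. Zhang, \emph{A density problem for Sobolev spaces on Gromov hyperbolic domains}, Nonlinear Anal. 154 (2017), 189--209.

\bibitem{LM} A.~Lemenant and E.~Milakis, \emph{A stability result for nonlinear Neumann problems in Reifenberg flat domains in $\R^N$}, Publ. Mat. 55 (2011), 413--432.

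\bibitem{MS} O.~Martio and J.~Sarvas, \emph{Injectivity theorems in plane and space}, Ann. Acad. Sci. Fenn. Ser. A I Math. 4 (1979), 383--401.

\bibitem{MR} G.~Menegatti and L.~Rondi, \emph{Stability for the acoustic scattering problem for sound-hard scatterers}, Inverse Probl. Imaging 7 (2013), 1307--1329.

\bibitem{Na} D.~Nandi, \emph{A density result for homogeneous Sobolev spaces}, arXiv:1803.08715.

\bibitem{St} E.~M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\bibitem{ZRG} Q.~Zhou, A.~Rasila and T.~Guan, \emph{Pommerenke's theorem on Gromov hyperbolic domains}, arXiv:2109.12780.

\end{thebibliography}

\end{document}
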